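\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathcal{C}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\val}{\operatorname{val}}

\title{Dynamic Facility Location in Doubling Metrics\\ with Optimal Update Time and Constant Recourse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider metric facility location with $m$ fixed facilities, arbitrary opening costs, and clients that arrive and depart. If the facilities have doubling dimension $\kappa$, we deterministically maintain a $(1+\eps)$-approximate solution in worst-case time $2^{O(\kappa)}\log m+O_{\eps,\kappa}(1)$ per update. Each update opens or closes $O_{\eps,\kappa}(1)$ facilities. Neither bound depends on the number of clients, the aspect ratio, or the opening costs. The leading term is optimal, since any finite approximation ratio requires $2^{\Omega(\kappa)}\log m$ distance evaluations per update. For a constant ratio the additive term disappears. For the ratio $1.464$ it is $2^{O(\kappa\log\kappa)}$, provided that the clients also lie in a space of dimension $\kappa$.
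\end{abstract}

\section{Introduction}

An instance of \emph{metric facility location} consists of a possibly infinite metric space $(V,d)$, a set $J\subseteq V$ of $m$ \emph{facilities} with opening costs $f_j\ge0$, and a finite multiset $\C$ of \emph{clients} in $V$. We look for a set $S\subseteq J$ of open facilities that minimizes
\[
\cost(S)=\sum_{j\in S}f_j+\sum_{x\in\C}d(x,S),
\]
and we write $\OPT$ for the minimum.

The static problem is well understood. Let $\alpha_*=1.463\ldots$ be the solution of $\alpha=1+2e^{-\alpha}$. In general metrics it is hard to beat the ratio $\alpha_*$~\cite{GK}, and this ratio is now attained in deterministic polynomial time~\cite{HMM}, following~\cite{OAI,Byrka}. Doubling metrics admit randomized approximation schemes that run in near-linear time~\cite{CFS,Driemel}.

In the \emph{dynamic} problem, $J$ is given in advance, $\C$ starts empty, and each update inserts or deletes one client. An algorithm \emph{maintains a $\gamma$-approximation} if after every update it holds a set $S$ and a number $\hat c$ with $\cost(S)\le\hat c\le\gamma\cdot\OPT$. A \emph{cost query} returns $\hat c$, and a \emph{solution query} lists $S$. Client assignments are not stored. The \emph{recourse} of an update is the number of facilities that it opens or closes.

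\paragraph*{Our contribution.}
We show that maintaining a nearly optimal solution costs one approximate nearest neighbor search per update, plus a constant. Let the integer $\kappa\ge1$ be a given bound on the doubling dimension\footnote{That is, every ball is covered by $2^\kappa$ balls of half its radius. A subset of a space has at most twice the dimension of the space.} of $(J,d)$. For $0<\eps\le1/2$, the letter $Q$ stands for any bound of the form
\[
Q=\kappa^{O(\kappa)}\,(1/\eps)^{O(\kappa/\eps^2)} .
\]

\begin{theorem}\label{thm:main}
Dynamic facility location has deterministic algorithms with the following worst-case guarantees per update.
\begin{enumerate}
\item[(a)] Ratio $O(1)$, time $2^{O(\kappa)}\log m$, and recourse $2^{O(\kappa)}$.
\item[(b)] Ratio $1+\eps$, time $2^{O(\kappa)}\log m+2^{(\kappa/\eps)^{O(\kappa)}}$, and recourse $Q$.
\item[(c)] Ratio $\alpha_*+\eps$, time $2^{O(\kappa)}\log m+Q$, and recourse $Q$, if $V$ also has doubling dimension at most $\kappa$.
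\end{enumerate}
Cost queries take $O(1)$ time and solution queries take $O(1+|S|)$ time. Preprocessing takes time $2^{O(\kappa)}m\log m$ in (a) and $Q\,m\log m$ in (b) and (c).
\end{theorem}

Parts (a) and (b) assume nothing about the dimension of the clients. The term $2^{O(\kappa)}\log m$ is optimal up to the constant in the exponent, and for small $\eps$ the recourse in (b) has to be exponential in $\kappa$.

\begin{theorem}\label{thm:lower}
\begin{enumerate}
\item[(i)] Let $m$ be a power of $2^\kappa$ and let $\gamma\ge1$. Suppose that an algorithm accesses clients only through distance evaluations and answers each cost query within a factor $\gamma$ with probability at least $0.9$. Then on some space of dimension at most $\kappa$ it makes $\Omega((2^\kappa/\kappa)\log m)$ expected amortized evaluations per update, whatever its preprocessing.
\item[(ii)] Maintaining a $1.2$-approximation in dimension $\kappa$ requires worst-case recourse $\Omega(2^\kappa)$.
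\end{enumerate}
\end{theorem}

The ratio in (c) is also essentially optimal for its running time. Every $N$-point metric has dimension at most $\lceil\log_2N\rceil$. So by~\cite{GK}, a fixed ratio below $\alpha_*$ with preprocessing and update time $2^{\kappa^{O(1)}}m^{O(1)}$ would put NP in quasi-polynomial time. We do not know whether the factor $\kappa^{O(\kappa)}$ in (c) can be lowered to $2^{O(\kappa)}$. Our absolute constants, including the ratio in (a), are large.

\paragraph*{Comparison with prior work.}
The closest result is that of Goranci, Henzinger and Leniowski~\cite{GHL}. When all of $V$ has dimension $\kappa$, they maintain an $O(1)$-approximation in worst-case time $2^{O(\kappa^2)}\Delta^3(\kappa^2+\log\Delta)$. Here $\Delta$ is logarithmic in the diameter, the spread of the opening costs, $m$ and $|\C|$. Part (a) replaces $2^{O(\kappa^2)}$ by $2^{O(\kappa)}$ and $\Delta^3$ by $\log m$. Part (c) improves the ratio, the dependence on $\kappa$ and the dependence on the input size at the same time.

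Later work has concentrated on other spaces. In general metrics, constant ratios can be maintained with update time $O(|\C|\log|\C|)$ for uniform costs~\cite{CHPSS}, and with polylogarithmic amortized recourse for arbitrary costs~\cite{BLP}. Guo et al.~\cite{GKLX} obtain polylogarithmic amortized update time, with ratio $O(1)$ on hierarchically separated trees and expected ratio $O(\log m)$ in general. In high-dimensional Euclidean space, constant ratios are known with sublinear polynomial update time~\cite{BGJQZ}; see~\cite{ICML26} for non-uniform costs. The additive term in (b) has the same form as the overhead of the randomized static scheme of Driemel et al.~\cite{Driemel}, which also needs only the facilities to be doubling.

\paragraph*{Technical contribution.}
From~\cite{GHL} we take the use of a net tree, an abundance condition, and designated facilities. The local scale of a client is a variant of the Mettu--Plaxton radius~\cite{MP,BCIS}. Paying a constant factor for the few clients that a decomposition cuts badly is an idea of~\cite{CFS}, and decompositions into small independent instances appear in~\cite{HJKY}. The difficulty here is that one client can influence every scale of the tree, while we may change only a constant number of nodes.

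\begin{enumerate}
\item \emph{Truncated loads.} A test that counts the clients in a ball can change its outcome on many levels in one update. We count clients in subtrees, truncate the normalized counts from above and below, and only then add them over a neighborhood. An update then affects $O(\kappa)$ levels, and the resulting scales are accurate up to an absolute constant.
\item \emph{Free options.} Seen from a client, a region of much smaller scale acts as a facility of cost zero. This gives an equivalent instance of bounded degree.
\item \emph{One locally computed partition.} We precompute a constant number of partitions and merge them by a local rule. The merged partition is at least as good as the best of them, so we never switch between global solutions. Its pieces have constant size and are solved by a static algorithm.
\end{enumerate}

Sections~\ref{sec:pre} and~\ref{sec:upd} define the solution and bound its cost. Section~\ref{sec:ds} shows how to maintain it. The appendices contain the remaining proofs and the lower bounds.

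\section{Preprocessing phase}\label{sec:pre}

We use a real RAM with the operations $\lfloor\cdot\rfloor$ and $\lfloor\log_2\cdot\rfloor$. The distance between two points seen so far can be evaluated in constant time. We assume $m\ge2$. Balls $B(p,r)$ are closed, and $O(\cdot)$ hides only absolute constants.

Let $\delta=2^{-s}\le2^{-11}$, for an integer $s$, be of order $\eps$ with a sufficiently small constant. For part (a) take $\delta=2^{-11}$. Put
\[
t_1=2^7/\delta^2,\qquad t_2=2t_1^2,\qquad \sigma=\log_2t_2,\qquad H=2\sigma/\delta .
\]
We also fix the absolute constants $c_1=2^{14}$, $c_2=5c_1^2$, $c_3=2^{17}c_1c_2$ and $\Lambda=500c_3$. We use two earlier results.

\begin{lemma}[\cite{CG}]\label{lem:ann}
A set of at most $m$ points in a space of doubling dimension $O(\kappa)$ can be maintained deterministically under insertions, deletions and $2$-approximate nearest neighbor queries in time $2^{O(\kappa)}\log m$ per operation.
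\end{lemma}

Adding one point to $J$ raises its dimension to at most $2\kappa+1$, so any point of $V$ can be a query.

\begin{lemma}[{\cite[Theorem 1.1]{HMM}}]\label{lem:static}
Metric facility location with rational input has a deterministic polynomial-time $\alpha_*$-approximation algorithm.
\end{lemma}

\paragraph*{The net tree.}
We use sets of \emph{centers} $N_\ell\subseteq J$, $\ell\in\mathbb Z$, with $N_{\ell+1}\subseteq N_\ell$ and with $N_\ell=J$ for small $\ell$. Distinct points of $N_\ell$ are more than $2^{\ell-1}$ apart. A \emph{node} is a pair $v=\langle p,\ell\rangle$ with $p\in N_\ell$. It has \emph{level} $\ell$ and \emph{radius} $r_v=2^\ell$, and in distances it stands for its center $p$. Its parent is a node of level $\ell+1$ within distance $2^{\ell+1}$, namely $\langle p,\ell+1\rangle$ if that node exists.

A node counts as its own ancestor. The ancestors of a facility $j$ are the ancestors of the nodes with center $j$, and $J(v)$ is the set of facilities with ancestor $v$. All of $J(v)$, and every descendant of $v$, is within $2r_v$ of $v$. By the doubling property, for $t\ge1$,
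\begin{equation}\label{eq:pack}
\text{at most $(8t)^\kappa$ nodes on the level of $v$ are within distance $tr_v$ of $v$.}
\end{equation}
In particular a node has at most $16^\kappa$ children.

Let $\Gamma(v)$ be the set of nodes on the level of $v$ within distance $7r_v$. Then $|\Gamma(v)|\le64^\kappa$. If $w\in\Gamma(v)$, the two parents are at most $11r_v$ apart, so the parent of $w$ is in $\Gamma$ of the parent of $v$.

Two nodes $u,v$ are \emph{$t$-close} if $\max\{r_u,r_v,d(u,v)\}\le t\min\{r_u,r_v\}$.

\begin{observation}\label{obs:close}
Let $t,t'\ge2$. If $u,v$ are $t$-close and $v,w$ are $t'$-close, then $u,w$ are $2tt'$-close. The nodes $t$-close to $v$ can be listed in time $t^{O(\kappa)}$, given parents, children and the sets $\Gamma$.
\end{observation}
\begin{proof}
We have $r_w\le tt'r_u$ and $d(u,w)\le tr_u+tt'r_u$, and symmetric bounds hold in terms of $r_w$. For the second claim, let $v'$ be the ancestor of $v$ with $tr_v\le r_{v'}<2tr_v$. Every node $t$-close to $v$ lies at most $2\log_2t+1$ levels below a node of $\Gamma(v')$.
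\end{proof}

\paragraph*{Padded partitions.}
A partition of $N_\ell$ \emph{cuts} the node $\langle p,\ell\rangle$ if it separates $p$ from a center within distance $(t_2+4)2^\ell$. Small families of partitions that rarely cut any given node go back to~\cite{GKL}. Appendix~\ref{app:pre} gives a direct deterministic construction.

\begin{lemma}\label{lem:pad}
There are integers $K,D\le(\kappa/\delta)^{O(1)}$ with $D\ge t_2$ such that every $N_\ell$ has $K$ partitions into parts of diameter at most $D2^\ell$, and each node of level $\ell$ is cut by at most $\delta K/H$ of them.
\end{lemma}

\paragraph*{Compressing the tree.}
Let $R$ be the least power of two with $R\ge D$. For part (a), which needs no partitions, let $R=32$. A node is \emph{last} if its parent has a different center; there are $m-1$ last nodes. A node is \emph{explicit} if it is $8R^2$-close to a last node. So there are $R^{O(\kappa)}m$ explicit nodes.

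\begin{lemma}\label{lem:gap}
If $v$ is not explicit, then no facility $j$ satisfies $r_v/R<d(v,j)\le Rr_v$.
\end{lemma}

Hence a non-explicit node $v$ has a single child and $\Gamma(v)=\{v\}$. Its center is a singleton in all $K$ partitions, and $v$ is never cut. These nodes form maximal vertical paths, possibly infinite, which we call \emph{chains}.

We store one \emph{record} for each explicit node and each chain. The records form a tree of size $m^*=R^{O(\kappa)}m$, and a node is addressed by its record and its level. A record holds a cheapest facility of $J(v)$. The record of an explicit node also holds $\Gamma(v)$ and the names of its $K$ parts.

\begin{lemma}\label{lem:build}
A net tree and all its records can be computed deterministically in time $R^{O(\kappa)}Km\log m$, and in time $2^{O(\kappa)}m\log m$ for part (a).
\end{lemma}

\paragraph*{Designated facilities.}
Let $\phi(v)$ be the least opening cost in $\bigcup_{w\in\Gamma(v)}J(w)$. It does not increase from a node to its parent. The \emph{designated facility} $j_v$ is a cheapest facility in the sets $J(w)$, over the nodes $w$ on the level of $v$ with $d(v,w)\le14r_v$. Ties, here and below, are broken by a fixed rule. Thus $d(v,j_v)\le16r_v$, no facility in $B(v,12r_v)$ is cheaper than $j_v$, and $f_{j_v}\le\phi(w)$ for all $w\in\Gamma(v)$.

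\section{Processing updates}\label{sec:upd}

\paragraph*{Sites.}
Each arriving client $x$ is replaced by a \emph{site} $y_x\in V$ and an \emph{offset} $o_x\ge0$. A site is either a facility or a point stored at an explicit node, called its \emph{home}.

Find a facility $a$ with $d(x,a)\le2d(x,J)$. If $d(x,a)=0$, let $y_x=a$ and $o_x=0$. Otherwise let $v$ be the ancestor of $a$ with $r_v/2<d(x,a)\le r_v$.
\begin{itemize}
\item If $v$ is not explicit, let $y_x=a$ and $o_x=d(x,a)$.
\item If $v$ is explicit, let $o_x=0$. The \emph{test nodes} of $v$ are the nodes of radius $\delta r_v/32$ within distance $10r_v/\delta$ of $v$; compare the proxies of~\cite{Driemel}. Let $y_x$ be a site stored at $v$ with $|d(x,u)-d(y_x,u)|\le\delta r_v/8$ for all test nodes $u$. If there is none, store $y_x=x$ at $v$.
\end{itemize}

\begin{lemma}\label{lem:sites}
For all $j\in J$ we have $|o_x+d(y_x,j)-d(x,j)|\le\delta\,d(x,j)$. A node stores at most $M$ sites, where $M=2^{\delta^{-O(\kappa)}}$ in general and $M=\delta^{-O(\kappa)}$ if $V$ has dimension at most $\kappa$.
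\end{lemma}

It therefore suffices to treat clients that sit at their sites. We add the sum of the offsets to the estimate and divide by $1-\delta$, which loses a factor $(1+\delta)/(1-\delta)$. For part (a) we always take $y_x=a$ and $o_x=d(x,a)$. This stores no sites and loses a constant factor, because $d(x,j)\le d(x,a)+d(a,j)\le5d(x,j)$. From now on $\C$, $\cost$ and $\OPT$ refer to the moved clients. Facilities of cost zero are always open, and clients sitting at them are ignored.

The \emph{path} of a facility consists of its ancestors. The path of a stored site consists of the ancestors of its home. By construction, for every site $p$,
\begin{equation}\label{eq:path}
\begin{gathered}
\text{each node $v$ on the path of $p$ has $d(p,v)\le3r_v$, and}\\
\text{the path meets every level $\ell$ with $2^\ell\ge4d(p,J)$.}
\end{gathered}
\end{equation}
Let $n(v)$ be the number of clients whose path contains $v$. It is constant along each chain.

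\paragraph*{Enabled nodes.}
A node $w$ is \emph{abundant} if $\phi(w)\le r_w\max\{1,n(w)\}$. Let $\mu(w)=r_wn(w)/\phi(w)$, which we read as $\infty$ if $\phi(w)=0$. The \emph{load} of $w$ is
\[
\lambda(w)=\begin{cases}
1&\text{if $w$ is abundant,}\\
\mu(w)&\text{if $w$ is not abundant and $\mu(w)\ge64^{-\kappa}$,}\\
0&\text{otherwise.}
\end{cases}
\]
A node $v$ is \emph{enabled} if $\sum_{w\in\Gamma(v)}\lambda(w)\ge1$.

The parent of an abundant node is abundant. The load of a non-abundant node is at least the total load of its children. Hence the parent of an enabled node is enabled. The purpose of the truncation is the following lemma.

\begin{lemma}\label{lem:stable}
Suppose that client $x$ is inserted or deleted. Let $w_0$ be the lowest abundant node on its path before the update. Only $w_0$ and the $6\kappa+1$ nodes below it on this path can change their load or their abundance.
\end{lemma}
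\begin{proof}
Only nodes $w$ on the path change their count. Let $n^+(w)\ge1$ and $\mu^+(w)$ be the values with $x$ present. Then $\mu^+$ at least doubles with each step up the path.

If $\mu^+(w)\ge2$, then $w$ is abundant with and without $x$, because $\max\{1,n^+-1\}\ge n^+/2$. If $\mu^+(w)<1$, it is abundant in neither case. If $\mu^+(w)<64^{-\kappa}$, its load is zero in both cases.

So $\mu^+(w_0)\ge1$, and the nodes above $w_0$ do not change. The node directly below $w_0$ has $\mu^+<2$. Hence all nodes at least $6\kappa+2$ levels below $w_0$ have $\mu^+<64^{-\kappa}$.
\end{proof}

\paragraph*{Scales and blocks.}
For the analysis, define for $p\in V$
\[
\rho(p)=\min\bigl\{r\ge0:\ \text{some }j\in J\cap B(p,r)\text{ has }f_j\le r\max\{1,|\C\cap B(p,r)|\}\bigr\}.
\]
We call such a $j$, for $r=\rho(p)$, a \emph{witness} of $p$. Clearly $\rho(p)\le\rho(q)+d(p,q)$, and $\rho$ vanishes only at facilities of cost zero. For every other site $p$, let $\beta(p)$ be the lowest enabled node on its path, and let $r(p)$ be the radius of $\beta(p)$. The next lemma shows in particular that $\beta(p)$ exists.

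\begin{lemma}\label{lem:scale}
\begin{enumerate}
\item[(i)] If $v$ is enabled, then $f_{j_v}\le r_v\max\{1,|\C\cap B(v,10r_v)|\}$.
\item[(ii)] Every site $p$ with $\rho(p)>0$ has $\rho(p)/19\le r(p)\le16\rho(p)$.
\item[(iii)] If $v$ is enabled, every client $y\in B(v,10r_v)$ has $r(y)\le416r_v$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The nodes $w\in\Gamma(v)$ count disjoint sets of clients, all in $B(v,10r_v)$, and they satisfy $f_{j_v}\le\phi(w)$. If one of them is abundant, the claim follows. Otherwise $\sum_w\mu(w)\ge1$, so $f_{j_v}\le r_v\sum_wn(w)$.

(ii) By (i), an enabled node $v$ has $\rho(v)\le16r_v$. If it lies on the path of $p$, then $\rho(p)\le19r_v$. This gives the lower bound.

By~\eqref{eq:path}, the path of $p$ contains a node $v$ whose radius $r$ satisfies $8\rho(p)\le r<16\rho(p)$. We show that $v$ is enabled. Let $j$ be a witness of $p$, let $v'$ be its ancestor of radius $r$, and let $X=\C\cap B(p,\rho(p))$. Since $d(v,v')\le3r+r/8+2r$, we have $\phi(v)\le f_j$. If $f_j\le r$, then $v$ is abundant and hence enabled.

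Otherwise $0<f_j\le r|X|/8$. Each $x\in X$ has $d(x,j)\le r/4$, so its path contains a node $w$ of radius $r$. We have $d(w,v)\le6r+r/8$ and $d(w,v')\le5r+r/4$. Thus $w\in\Gamma(v)$ and $\phi(w)\le f_j$. The values $\mu(w)$ of these nodes therefore sum to at least $r|X|/f_j\ge8$. Either one of the nodes is abundant, or truncation removes at most $64^{-\kappa}|\Gamma(v)|\le1$ from this sum. In both cases $v$ is enabled.

(iii) We have $\rho(y)\le\rho(v)+10r_v\le26r_v$. Apply (ii).
\end{proof}

A \emph{block} is a node $v$ with $v=\beta(x)$ for some client $x$; these are the clients \emph{of} $v$. Its \emph{weight} $\wt(v)$ is $r_v$ times the number of its clients. Let $W=\sum_{x\in\C}r(x)$ be the total weight.

\begin{lemma}\label{lem:opt}
We have $W\le48\,\OPT$. If $S^*$ is optimal, every client $x$ has $d(x,S^*)\le4\rho(x)$.
\end{lemma}

The \emph{demand point} $\hat x$ of a client $x$ is the center of the node of radius $\delta r(x)$ on its path. If there is no such node, then $\hat x=x$. In both cases $d(x,\hat x)\le3\delta r(x)$ and $d(\hat x,\beta(x))\le3r(x)$. The \emph{demand list} of a node gives the demand points of its clients with their multiplicities. It has at most $M\delta^{-O(\kappa)}$ entries.

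\paragraph*{Leaders.}
A block $v$ is \emph{dominated} if $f_{j_v}>r_v$ and some enabled node of radius $r_v/2^{10}$ is within $11r_v$ of $v$. The other blocks are \emph{candidates}. We keep an arbitrary maximal set of candidates of which no two are $2c_1^2$-close, and call its members \emph{leaders}. For a leader $z$ let
\[
X_z=\{x\in\C\cap B(z,10r_z):\ r(x)>r_z/2^{10}\}.
\]

\begin{lemma}\label{lem:leaders}
\begin{enumerate}
\item[(i)] The sets $X_z$ are disjoint, and $f_{j_z}\le r_z|X_z|$. For $x\in X_z$, the block $\beta(x)$ is $c_1$-close to $z$, and $d(x,j_z)+r_z\le2^{15}r(x)$.
\item[(ii)] Every client $x$ has a leader $z$ with $d(x,z)+r_z\le c_2r(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $x\in X_z$. By Lemma~\ref{lem:scale}(iii), $r(x)$ and $r_z$ differ by a factor of at most $2^{10}$. Also $d(\beta(x),z)\le13\max\{r(x),r_z\}$. So $\beta(x)$ is $c_1$-close to $z$, and disjointness follows from Observation~\ref{obs:close}. Moreover $d(x,j_z)+r_z\le27r_z\le2^{15}r(x)$.

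The set $X_z$ contains the clients of $z$, so the bound on $f_{j_z}$ is clear if $f_{j_z}\le r_z$. Suppose $f_{j_z}>r_z$. If a client of $B(z,10r_z)$ had $r(x)\le r_z/2^{10}$, the node of radius $r_z/2^{10}$ on its path would make $z$ dominated. Hence $X_z=\C\cap B(z,10r_z)$, and Lemma~\ref{lem:scale}(i) applies.

(ii) Suppose that $v=\beta(x)$ is dominated because of the enabled node $u$. Then $j_u\in B(v,12r_v)$, so $f_{j_u}\ge f_{j_v}>r_u$. By Lemma~\ref{lem:scale}, $B(u,10r_u)$ contains a client $y$, and $r(y)\le416r_u\le r(x)/2$. Also $d(x,y)\le15r(x)$.

Repeating this step, we reach a candidate $v'$ with $r_{v'}\le r(x)$ and $d(x,v')\le33r(x)$. Some leader $z$ is $2c_1^2$-close to $v'$. Then $d(x,z)+r_z\le(33+4c_1^2)r(x)\le c_2r(x)$.
\end{proof}

For part (a) we open $j_z$ for every leader $z$. By Lemma~\ref{lem:leaders}, the opening cost is at most $2^{10}W$ and the connection cost is at most $16c_2W$. So $\hat c=17c_2W$ gives an $O(1)$-approximation. The rest of this section concerns parts (b) and (c).

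\paragraph*{Pieces.}
Call two nodes \emph{adjacent} if they are $t_2$-close. We split the blocks into small, mutually non-adjacent pieces and a light remainder. The levels are treated by the shifting technique~\cite{HM}.

A \emph{round} is a pair $(b,k)$ of integers with $0\le b<1/\delta$ and $1\le k\le K$. Its \emph{bands} are the level intervals $[2\sigma b+iH,\ 2\sigma b+(i+1)H)$, $i\in\mathbb Z$. Two nodes of a band are in the same \emph{zone} if their ancestors on the top level of the band lie in the same part of the $k$-th partition of that level. A node is \emph{exposed} in the round if
\begin{itemize}
\item it is on one of the lowest $\sigma$ or highest $\sigma$ levels of its band, or
\item one of its ancestors in the band is cut by the $k$-th partition of that ancestor's level.
\end{itemize}
For a given node, the first case occurs for exactly one $b$. By Lemma~\ref{lem:pad}, each node is therefore exposed in at most a $2\delta$ fraction of the rounds.

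Let $v$ be unexposed and adjacent to $v'$. Their levels differ by at most $\sigma$, so they share a band. Let $\ell$ be a level of this band that is at least as high as both. Their ancestors on level $\ell$ are at most $(t_2+4)2^\ell$ apart, so
\begin{equation}\label{eq:same}
\text{the level-$\ell$ ancestors of $v$ and $v'$ lie in the same part of the $k$-th partition.}
\end{equation}
In particular $v$ and $v'$ share a zone.

The pieces are defined by the following \emph{sweep}. Initially all blocks are in the remainder $Z$. Go through the rounds in lexicographic order. In each round, consider every zone $A$ for which $\wt(Z\cap A)$ exceeds the weight of the exposed blocks of $A$. Take all blocks of $A$ out of $Z$ and out of their pieces. Put the exposed ones into $Z$, and let the others form a new piece. The \emph{label} of a block is the round in which its final piece was formed, or $0$ if it ends in $Z$.

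\begin{lemma}\label{lem:sweep}
Blocks of different pieces are not adjacent, and $\wt(Z)\le2\delta W$. Let $T=(K/\delta)(D+4)4^{H/\delta}$. Any two nodes of a zone are $T$-close, and the label of a block is determined by the weights of the blocks that are $T$-close to it.
\end{lemma}
\begin{proof}
When a piece is formed in $A$, every block adjacent to it lies in $A$, and hence in the piece or in $Z$. Afterwards the piece only shrinks. This proves the first claim.

The weight of $Z$ never increases. After any round it is at most the weight of the blocks exposed in that round. For some round, that weight is at most $2\delta W$.

The state of a block after a round depends only on the weights and the previous states in its zone. Trace these dependencies back from a block $v$. They pass through $K/\delta$ zones, but through only $1/\delta$ bands, since rounds with equal $b$ have the same bands. So all levels of these bands are within $H/\delta$ of the level of $v$. Each of the zones thus has diameter at most $(D+4)2^{H/\delta}r_v$. Both claims about $T$ follow.
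\end{proof}

Note that $T^{O(\kappa)}\le Q$.

\paragraph*{Solving a piece.}
Every node $u$ defines an \emph{option}. Its \emph{price} is $0$ if $u$ is enabled, and $\min_{j\in J(u)}f_j$ otherwise. Assigning a client $x$ to $u$ costs
\[
c(x,u)=d(\hat x,u)+\Lambda r_u .
\]
The \emph{value} of an assignment is the sum of these costs plus the total price of the options that it uses. The \emph{menu} of a block consists of the options that are $t_1$-close to it. Blocks whose menus intersect are adjacent. For a piece $P$, let $\opt_P$ be the least value of an assignment of the clients of $P$ in which each client uses the menu of its own block.

\begin{lemma}\label{lem:compare}
$\sum_P\opt_P\le\OPT+O(\delta W)$.
\end{lemma}
\begin{proof}
Let $S^*$ be optimal. Consider a client $x$ of a piece, and let $j$ be its nearest facility in $S^*$. Lemmas~\ref{lem:scale} and~\ref{lem:opt} give $d(x,j)\le76r(x)$ and $\rho(j)\le95r(x)$.

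If the ancestor of $j$ of radius $\delta r(x)$ is enabled, assign $x$ to it; its price is zero. Otherwise $f_j>0$ and $\delta r(x)<r(j)\le16\rho(j)\le2^{11}r(x)$. In this case assign $x$ to the ancestor $u_j$ of $j$ of radius $\delta r(j)$, whose price is at most $f_j$.

In both cases the chosen option $u$ has $\delta^2r(x)\le r_u\le2^{11}\delta r(x)\le r(x)$ and $d(u,\beta(x))\le81r(x)$. So it is in the menu of $\beta(x)$. Moreover
\[
c(x,u)\le d(x,j)+3\delta r(x)+(2+\Lambda)r_u=d(x,j)+O(\delta r(x)).
\]
The option $u_j$ depends only on $j$. All blocks that use it are pairwise adjacent and thus lie in one piece. Hence each $f_j$ is paid at most once.
\end{proof}

\begin{lemma}\label{lem:solve}
Given the demand lists and menus of a piece $P$, we can deterministically assign its clients to options with value $\val_P\le\alpha(\opt_P+4\delta\wt(P))$. For $\alpha=1$ this takes time $2^{(\kappa/\eps)^{O(\kappa)}}$. For $\alpha=\alpha_*$ it takes time $Q$ if $V$ has dimension at most $\kappa$. Clients represented by the same entry of a demand list receive the same option.
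\end{lemma}

\paragraph*{Open facilities.}
Apply Lemma~\ref{lem:solve} to every piece, and let $u(x)$ be the option of client $x$. A client is \emph{good} if it belongs to a piece and $c(x,u(x))\le2^{16}r(x)$. A leader is \emph{needy} if no block $c_1$-close to it has a good client. Besides the facilities of cost zero, the set $S$ contains
\begin{enumerate}
\item a cheapest facility of $J(u)$, for each used option $u$ that is not enabled;
\item the facility $j_u$, for each used option $u$ that is enabled and has $f_{j_u}\le r_u$;
\item the facility $j_z$, for each needy leader $z$.
\end{enumerate}
Some used options open nothing. We show that they still have an open facility nearby.

\begin{lemma}\label{lem:dense}
Every client $x$ has $d(x,S)\le c_3r(x)$. Every used option $u$ has $d(u,S)\le(\Lambda-1)r_u$.
\end{lemma}
\begin{proof}
Let $u$ be a used option. If rule 1 or 2 applies, then $d(u,S)\le16r_u$. Otherwise $u$ is enabled and $f_{j_u}>r_u$. Then Lemma~\ref{lem:scale} gives a client $y$ with $d(u,y)\le10r_u$ and $r(y)\le416r_u$. Since $10+416c_3\le\Lambda-1$, the claim for $u$ follows from the claim for all clients $y$ with $r(y)\le416r_u$.

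We prove the claim for clients by induction on $r(x)$. Let $z$ be the leader given by Lemma~\ref{lem:leaders}(ii). If $z$ is needy, then $d(x,S)\le d(x,z)+16r_z\le16c_2r(x)$. Otherwise some good client $x'$ has its block $c_1$-close to $z$. For $u=u(x')$ we get
\[
d(x,u)+\Lambda r_u\le d(x,z)+d(z,\beta(x'))+3r(x')+c(x',u)\le d(x,z)+(2^{16}+4)c_1r_z\le c_3r(x).
\]
Hence $r_u\le r(x)/500$, and so $416r_u<r(x)$. By induction the claim holds for $u$. Therefore $d(x,S)\le d(x,u)+\Lambda r_u\le c_3r(x)$.
\end{proof}

\begin{theorem}\label{thm:approx}
The number $\hat c=\sum_P\val_P+3c_3\delta W$ satisfies $\cost(S)\le\hat c\le(\alpha+O(\delta))\,\OPT$.
\end{theorem}
\begin{proof}
The upper bound follows from Lemmas~\ref{lem:opt}, \ref{lem:compare} and~\ref{lem:solve}.

For the lower bound, the facilities of rule 1 are paid for by the prices in $\sum_P\val_P$. For rule 2, charge $r_{u(x)}$ to each client $x$ of a piece. For rule 3, charge $r_z$ to each $x\in X_z$ with $z$ needy. By Lemma~\ref{lem:leaders}(i) this covers $f_{j_z}$, and no client pays for two leaders. We now bound $d(x,S)$ plus the charges of $x$.

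Suppose $x$ belongs to a piece and is not charged by a leader. With $u=u(x)$, Lemma~\ref{lem:dense} bounds its total by
\[
d(x,\hat x)+d(\hat x,u)+(\Lambda-1)r_u+r_u\le c(x,u)+3\delta r(x).
\]

Suppose $x$ belongs to a piece and $x\in X_z$ for a needy leader $z$. Its block is $c_1$-close to $z$, so $x$ is not good. Hence $d(x,j_z)+r_z\le2^{15}r(x)\le c(x,u(x))/2$. Also $r_{u(x)}\le c(x,u(x))/2$. So its total is at most $c(x,u(x))$.

Finally, if $\beta(x)\in Z$, its total is at most $(c_3+2^{10})r(x)$. Summing over all clients and using $\wt(Z)\le2\delta W$ gives
\[
\cost(S)\le\sum_P\val_P+3\delta W+2(c_3+2^{10})\delta W\le\hat c.\qedhere
\]
\end{proof}

\section{Data Structure}\label{sec:ds}

We split $S$ and $\hat c$ into \emph{contributions} of blocks. A block $v$ contributes the facilities that rules 1 and 2 open for the options of its clients, and also $j_v$ if it is a needy leader. To $\hat c$ it contributes $3c_3\delta\wt(v)$, plus $\val_P$ if it is the first block of its piece $P$ in a fixed order. In part (a), a block contributes $17c_2\wt(v)$, and also $j_v$ if it is a leader.

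Call a node \emph{shallow} if it is not enabled but has an enabled ancestor at most $s$ levels above it. Fix a heavy path decomposition of the tree of records. Besides the structure of Lemma~\ref{lem:ann} on $J$, we keep:
\begin{enumerate}
\item the site and offset of each client, the multiplicity of each site, and the sum of the offsets;
\item for each record, the number of clients whose path has it as its lowest record, together with a balanced tree of partial sums of these numbers in preorder;
\item the count $n(\cdot)$ of the top record of each heavy path;
\item for each record, thresholds on the level that describe which of its nodes are abundant and which are enabled;
\item the count $n(\cdot)$ of each record that contains a shallow node;
\item for each block, its contribution and whether it is a leader;
\item the sum $\hat c$, the number of blocks that contribute each facility, and a doubly linked list of $S$.
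\end{enumerate}
No site has its home in a chain, so only the lowest enabled node of a chain can be a block. Hence item 6 can be stored in the records. Initially all counts are zero and there are no blocks, and item 4 takes time $2^{O(\kappa)}$ per record to set up. Items 1 and 7 answer both kinds of queries.

\subsection{Counting clients}

We use four operations.

\emph{Search.} Given an upward closed property, we find the lowest node with this property on the path of a site in time $O(\log m^*)$. We scan the tops of the heavy paths that the path meets, and then use binary search within one of them. We apply this to being abundant, being enabled, and having at least a given level.

\emph{Count.} Item 2 gives any value $n(v)$ in time $O(\log m^*)$.

\emph{Descend.} Given $n(v)$, we get the counts of all children of $v$ in time $2^{O(\kappa)}$. The light children are covered by item 3, and the count of the heavy child follows by subtraction. So one count operation and $\delta^{-O(\kappa)}$ further time give all counts down to $s$ levels below $v$.

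\emph{List.} The clients of an enabled node $v$ are those with home $v$ and those whose path contains a non-enabled child of $v$. To get the demand list, we explore $s$ levels below $v$ through these children. We collect the sites stored at $v$ and at the explored nodes fewer than $s$ levels down, and the counts of the explored nodes exactly $s$ levels down. The latter nodes are shallow. This takes time $M\delta^{-O(\kappa)}$, which does not depend on $m$. In part (a) it takes time $2^{O(\kappa)}$.

\subsection{Insertions and deletions of clients}

An update of client $x$ has five steps.

\paragraph*{Step 1: counts.}
For an insertion, find the site of $x$ by one nearest neighbor query, one search, and a scan of the sites stored at one node. Then update items 1--3. The path of $x$ meets $O(\log m^*)$ heavy paths.

\paragraph*{Step 2: enabled nodes.}
Use searches to find the at most $6\kappa+2$ nodes $w$ of Lemma~\ref{lem:stable}. Only nodes in their sets $\Gamma(w)$ can \emph{flip}, that is, become or cease to be enabled. We re-evaluate all of them with $2^{O(\kappa)}$ count operations and update item 4.

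Call a node \emph{touched} if it flips, is the parent of a node that flips, or is the lowest enabled node on the path of $x$ before or after the update. There are $2^{O(\kappa)}$ touched nodes. By the description of the list operation, no other node changes its demand list.

\paragraph*{Step 3: shallow nodes.}
A newly shallow node has flipped or is at most $s$ levels below a node that has. A shallow node whose count changed is at most $s$ levels below the lowest enabled node on the path of $x$. So descending $s$ levels from every touched node restores item 5.

\paragraph*{Step 4: leaders.}
Only nodes $c_1$-close to a touched node can become or cease to be candidates. Remove the leaders that are no longer candidates. Then go through the new candidates and the candidates that are $2c_1^2$-close to a removed leader. Make each of them a leader unless it is $2c_1^2$-close to a current leader. This restores maximality, uses $2^{O(\kappa)}$ list operations, and changes $2^{O(\kappa)}$ leaders. We now count the changed leaders as touched too.

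\paragraph*{Step 5: contributions.}
In part (a), only touched nodes change their contribution, and we recompute these.

In parts (b) and (c), the piece of a block $v$ consists of the blocks that have the same label as $v$ and share its zone in that round. By Lemma~\ref{lem:sweep}, this piece can be found by simulating the sweep on the blocks that are $2T^2$-close to $v$. Its assignment depends only on its demand lists and on the prices in its menus. Whether $v$ is a needy leader depends in addition on the pieces of the blocks that are $c_1$-close to $v$.

By Observation~\ref{obs:close}, there is thus a $T'=T^{O(1)}$ such that the contribution of $v$ is a function of the demand lists, enabled bits and leader bits of the nodes $T'$-close to $v$. It can be evaluated with $Q$ list operations, $Q$ calls to Lemma~\ref{lem:solve}, and $Q$ further time. For all nodes $T'$-close to a touched node, we withdraw the old contributions and then add the new ones. There are at most $Q$ such nodes.

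\begin{proof}[Proof of Theorem~\ref{thm:main}]
The ratios follow from Lemma~\ref{lem:sites}, the paragraph after Lemma~\ref{lem:leaders}, and Theorem~\ref{thm:approx}. The preprocessing time follows from Lemma~\ref{lem:build}.

An update makes at most one nearest neighbor query and $2^{O(\kappa)}$ operations of cost $O(\log m^*)$, where $\log m^*=\log m+O(\kappa\log R)$. All other work takes time $2^{O(\kappa)}$ in part (a). In parts (b) and (c) it takes time $QM$ plus $Q$ calls to Lemma~\ref{lem:solve}. This is $2^{(\kappa/\eps)^{O(\kappa)}}$ in (b) and $Q$ in (c).

In part (a), an update changes $2^{O(\kappa)}$ contributions, each containing at most one facility. In parts (b) and (c), it changes at most $Q$ contributions, each containing at most $Q$ facilities. This bounds the recourse.
\end{proof}

\appendix

\section{Missing Proofs from Section~\ref{sec:pre}}\label{app:pre}

\subsection{Padded partitions}

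\begin{proof}[Proof of Lemma~\ref{lem:pad}]
We combine region growing~\cite{Awe} with multiplicative weights. Scale distances so that $2^\ell=1$. Put
\[
t=t_2+4,\qquad \eta=\delta/(4H),\qquad I=\lceil2\kappa/\eta\rceil,\qquad D=8tI .
\]
Every center $q$ has a weight $\omega(q)$, initially $1$.

To build one partition, let $U$ be the set of centers not yet assigned. Choose $p\in U$ that maximizes $\omega(U\cap B(p,D/4))$. The set $U\cap B(p,D/2)$ is covered by $4^\kappa$ balls of radius $D/8$, and hence by $4^\kappa$ balls of radius $D/4$ centered in $U$. So the sets $U_i=U\cap B(p,D/4+2ti)$ satisfy $\omega(U_I)\le4^\kappa\omega(U_0)$. Therefore some $0\le i<I$ has
\[
\omega(U_{i+1})\le4^{\kappa/I}\omega(U_i)\le(1+\eta)\,\omega(U_i).
\]
Make $A=U\cap B(p,D/4+2ti+t)$ a part, and call $U_{i+1}\setminus U_i$ its \emph{shell}. The shell has weight at most $\eta\,\omega(A)$. Repeat until $U$ is empty.

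If two centers within distance $t$ are separated, both lie in the shell of the first part that takes one of them. So every cut center lies in a shell. After each partition, double the weights of the cut centers.

Fix a center $p$, and let $\Phi=\sum_q\omega(q)2^{-d(p,q)/D}$. A part together with its shell has diameter at most $D$, so the factor $2^{-d(p,q)/D}$ varies on it by a factor of at most $2$. The parts are disjoint. Hence one partition multiplies $\Phi$ by at most $1+2\eta\le2^{3\eta}$. By~\eqref{eq:pack}, the initial value of $\Phi$ is at most
\[
\Phi_0=\sum_{i\ge1}(8iD)^\kappa2^{1-i}=(\kappa D)^{O(\kappa)} .
\]
Take an integer $K=O(\kappa\log(\kappa D)/\eta)$ with $\Phi_0\le2^{\eta K}$. If $p$ is cut $h$ times in $K$ partitions, then $2^h=\omega(p)\le\Phi\le2^{4\eta K}$. So $h\le\delta K/H$.
\end{proof}

\subsection{Compressing the tree}

\begin{proof}[Proof of Lemma~\ref{lem:gap}]
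Let $p$ be the center of $v$, and suppose that such a $j$ exists. Let $q$ be the center of the ancestor of $j$ of radius $r_v/(4R)$. Then $d(j,q)\le r_v/(2R)$, so $q\ne p$ and $d(p,q)\le2Rr_v$.

Both $p$ and $q$ are centers at radius $r_v/(4R)$. By separation, they are not both centers at radius $4Rr_v$. So one of them is the center of a last node with radius between $r_v/(4R)$ and $2Rr_v$. This node is $8R^2$-close to $v$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:build}]
We build the nets bottom-up and keep the current net in the structure of Lemma~\ref{lem:ann}. Each center gets the \emph{alarm level} $\lfloor\log_2\xi\rfloor-2$, where $\xi$ is its distance to a $2$-approximate nearest other center. Below the smallest alarm level, $N_\ell=J$. A heap lets us skip the levels without alarms.

At level $\ell$, delete all centers with alarm $\ell$ and handle them one at a time. If the approximate nearest neighbor of such a center is within $2^\ell$, it becomes the parent. Otherwise reinsert the center. Afterwards each reinserted center recomputes $\xi$ and gets the alarm $\max\{\ell+1,\lfloor\log_2\xi\rfloor-2\}$. We stop when one center remains.

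A reinserted center is more than $2^{\ell-1}$ away from all centers present at that time. A center whose alarm is not due is at least $\xi/2>2^{\ell-1}$ away from all others. So the nets are separated. If $p$ has an alarm at level $\ell$, then $v=\langle p,\ell-1\rangle$ has a facility at distance $\xi\in(r_v/2,16r_v)$, and $v$ is explicit by Lemma~\ref{lem:gap}. So there are $R^{O(\kappa)}m$ alarms.

The set $\Gamma(v)$ is found among the children of the nodes in $\Gamma$ of the parent of $v$. It can differ from $\{v\}$ only if that parent has several children or a nontrivial set $\Gamma$, and such parents are explicit. Hence one top-down pass finds all nontrivial sets $\Gamma$. Observation~\ref{obs:close} then lists the explicit nodes, and sorting them yields the records. The cheapest facilities are computed bottom-up.

Finally, run the construction of Lemma~\ref{lem:pad} on the explicit nodes of each level; all other centers are singletons. Each ball involved contains at most $(8D)^\kappa$ centers. With a heap of ball weights, this takes time $R^{O(\kappa)}K\log m$ per explicit node.
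\end{proof}

\section{Missing Proofs from Section~\ref{sec:upd}}

\subsection{Sites}

\begin{proof}[Proof of Lemma~\ref{lem:sites}]
We may assume $d(x,a)>0$. Then $d(x,v)\le3r_v$ and $d(x,j)>r_v/4$.

Suppose $v$ is not explicit. Lemma~\ref{lem:gap} gives $d(v,a)\le r_v/R$. By the triangle inequality, the error is at most $2\min\{d(x,a),d(a,j)\}$. If $d(v,j)\le r_v/R$, this is at most $4r_v/R\le16\,d(x,j)/R$. Otherwise $d(v,j)>Rr_v$, and the error is at most $2r_v\le2d(x,j)/(R-3)$. Both bounds suffice, since $R\ge16/\delta$.

Suppose $v$ is explicit. If $d(x,j)\ge6r_v/\delta$, the error is at most $d(x,y_x)\le6r_v\le\delta\,d(x,j)$. Otherwise the ancestor of $j$ of radius $\delta r_v/32$ is a test node, and it is within $\delta r_v/16$ of $j$. The error is then at most $\delta r_v/8+2\delta r_v/16\le\delta\,d(x,j)$.

There are $\delta^{-O(\kappa)}$ test nodes. The distances from the sites stored at $v$ to a given test node lie in an interval of length $6r_v$. Any two of these sites differ by more than $\delta r_v/8$ at some test node. This gives the first bound on $M$. It also shows that the sites, which lie in $B(v,3r_v)$, are more than $\delta r_v/8$ apart. This gives the second bound.
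\end{proof}

\subsection{Scales and blocks}

\begin{proof}[Proof of Lemma~\ref{lem:opt}]
Let $X\ne\emptyset$ be the set of clients served by $j\in S^*$. Put $g=f_j+\sum_{x\in X}d(x,j)$ and $r=2g/|X|$. At least half of $X$ lies in $B(j,r)$, and $r|X|/2\ge f_j$. So $\rho(j)\le r$, and
\[
\sum_{x\in X}\rho(x)\le r|X|+\sum_{x\in X}d(x,j)\le3g .
\]
Summing over $j$ and using Lemma~\ref{lem:scale}(ii) gives $W\le48\,\OPT$.

Now suppose $d(x,S^*)>4\rho(x)$. Let $j$ be a witness of $x$, and let $X=\C\cap B(x,\rho(x))$, which contains $x$. Each client of $X$ is more than $3\rho(x)$ away from $S^*$ and within $2\rho(x)$ of $j$. Opening $j$ saves more than $\rho(x)|X|\ge f_j$, which contradicts optimality.
\end{proof}

\subsection{Solving a piece}

\begin{proof}[Proof of Lemma~\ref{lem:solve}]
\emph{The case $\alpha=1$.} Suppose $P$ was formed in round $(b,k)$. All its blocks are unexposed in that round. Let $Y\subseteq P$ be connected under adjacency, with highest level $\ell$. By~\eqref{eq:same}, the level-$\ell$ ancestors of its blocks lie in one part of the $k$-th partition. So $Y$ has at most $(8D)^\kappa$ blocks on level $\ell$. Their menus contain at most $g=(\kappa/\delta)^{O(\kappa)}$ options in total.

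For those of these options that are still undecided, try all ways of buying or not buying them. For each choice, serve the level-$\ell$ blocks by the best bought options in their menus, and discard the choice if this is impossible. Then remove these blocks. The connected components of the rest of $Y$ have disjoint menus, so we solve them independently by recursion, keeping the decisions made so far.

Applied to each component of $P$, this computes $\opt_P$ exactly. The recursion has depth at most $H$, because $P$ lies in one band. The time is $2^{gH}QM=2^{(\kappa/\eps)^{O(\kappa)}}$.

\emph{The case $\alpha=\alpha_*$.} Attach each option $u$ in the menus of $P$ to its center by a new edge of length $\Lambda r_u$. With the prices as opening costs and the demand points as clients, this is a metric facility location instance. Its optimum is at most $\opt_P$. We round it so that its encoding length does not depend on the number of clients.

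Let $r_0$ be the smallest radius of a block of $P$, and let $n_P$ be the number of clients of $P$. Then $n_Pr_0\le\wt(P)$. For some $q\le Q$, the instance has at most $q$ points and diameter at most $qr_0$. Put $\tau=\delta n_P/q^2$. Round distances up to multiples of $\delta r_0$, which preserves the triangle inequality. Round multiplicities up to multiples of $\tau$, and prices up to multiples of $\tau\delta r_0$. The value of any solution grows by at most
\[
n_P\,\delta r_0+q\tau\cdot2qr_0+q\,\tau\delta r_0\le4\delta\wt(P).
\]

In these units all data are integers, and the total multiplicity and the diameter are $O(q^2/\delta)$. Let $U$ be their product, which bounds the connection cost of every solution. If all prices exceed $U$, an optimal solution buys one option, and we find it by inspection. Otherwise the optimum is at most $2U$, and we discard all options of higher price. The remaining instance has encoding length $Q$, even with every client listed separately. Apply Lemma~\ref{lem:static} to it, and assign each demand point to its nearest bought option.
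\end{proof}

\section{Lower bounds}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(i)]
The argument is modeled on the lower bound for nearest neighbor search in~\cite{KL}. Let $b=2^\kappa$ and $m=b^h$. The points of $V$ are the strings in $\{1,\dots,b\}^h\times\{0,1\}$. Two distinct strings whose longest common prefix has length $i$ are at distance $2^{h-i}$. This ultrametric has dimension at most $\kappa$. The facilities are the strings that end in $0$, and each costs $f=1/(2\gamma)$.

Repeatedly insert a uniformly random client $x$, ask a cost query, delete $x$, and reveal $x$ to the algorithm. The optimum is $f$ if $x$ ends in $0$, and $1+f>\gamma f$ otherwise. So a correct answer determines the last symbol of $x$.

Call an evaluation of the distance from $x$ to a known point a \emph{hit} if the two agree in their first $h$ symbols. Without a hit, the view of the algorithm is independent of the last symbol. So a hit occurs before the answer with probability at least $0.8$.

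Up to the first hit, we can simulate each evaluation by tests of the form ``is the first unconfirmed symbol of $x$ equal to $c$?'', where a successful test confirms the symbol. No test is repeated, at most one test fails per evaluation, and a hit confirms all $h$ symbols. If no hit occurs, continue testing in any order until all symbols are confirmed.

The numbers of failed tests at the $h$ positions are independent and uniform on $\{0,\dots,b-1\}$. By symmetry, their sum is at least $h(b-1)/2$ with probability at least $1/2$. So with probability at least $0.3$, the algorithm makes at least $h(b-1)/2=\Omega((2^\kappa/\kappa)\log m)$ evaluations for this client.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(ii)]
We may assume that $\kappa$ is large. Let $k=2^{\kappa-2}$, and attach $k$ paths of two unit edges to a common root. The resulting space has $2k+1\le2^\kappa$ points. The root is a facility of cost $k/4$, and the leaves are facilities of cost $1$. Insert one client at the midpoint of each path in turn.

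After $i$ insertions, $\OPT\le\min\{2i,\ k/4+i\}$. A solution with $y$ open leaves costs $k/4+i+y$ if the root is open. Otherwise it costs at least $\max\{3i-y,\ i+y\}\ge2i$. Hence a $1.2$-approximation has the root open when $i=k$.

Let the $i$-th insertion be the first after which the root is open. Let $y$ and $y'$ be the numbers of open leaves before and after it. From $3(i-1)-y\le2.4(i-1)$ we get $y\ge0.6(i-1)$. From $k/4+i+y'\le1.2\,\OPT$ we get $y'\le0.2\,\OPT\le0.4i$ and $i\ge k/6$. So this update closes at least $0.2i-0.6\ge k/30-1$ facilities.
\end{proof}

\end{document}
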